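# Threshold and Optimal Rate of Bell Violation in the Holographic EPR Pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest Clauser-Horne-Shimony-Holt (CHSH) value $\beta$ that bounded measurements of proper duration $T$ can extract from the holographic Einstein-Podolsky-Rosen (EPR) pair with acceleration $a$. For the quadratic fluctuations of the dual string, we prove that there is a threshold. Below a nonzero value of $aT$ one has $\beta=2$ exactly, although the state is entangled. For large $aT$, observables built from the force on the quarks give $2\sqrt2-\beta=O\big((aT)^{-2}\big)$. This rate is optimal: conformal symmetry and the Unruh effect imply $2\sqrt2-\beta\ge(\sqrt2\pi^4-o(1))/(aT)^2$ for all observables, with no Gaussian approximation.

## I. Introduction

The Bell inequality separates quantum correlations from those of local hidden variables. In the CHSH form the classical bound is $2$ and the quantum bound is $2\sqrt2$ [1]. It is therefore a natural test for any geometric description of entanglement, such as the ER=EPR conjecture [2].

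Jensen and Karch [3] gave such a description for an accelerating quark and antiquark. The dual string [4] has a wormhole on its worldsheet. Chen, Sun and Zhang [5] inserted the zero-frequency force correlators of this model into the CHSH formula and obtained $2\sqrt2$. Their identification of these correlators with those of a Bell test was an assumption. The operators are unbounded, so the classical bound does not apply to them.

In field theory, Summers and Werner proved that the supremum $2\sqrt2$ holds for complementary wedges [6]. Explicit families approaching it have recently been built from Weyl polynomials [7], Majorana bilinears [8] and compactly supported spinor fields [9]. Ref. [8] also shows that a nearly maximal violation requires small modular frequencies. Less is known for separated regions. The bounds for massive theories [10] give a deficit linear in the distance at short range, and they approach $2$ at long range without reaching it. Whether some violation survives at every distance is Problem 12 of the Open Quantum Problems list [11].

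In this paper we optimize over all measurements of finite duration, which confines the two observers to separated regions. We obtain a Bell violation with bounded force observables and find its optimal rate of approach to $2\sqrt2$. We also show that the violation vanishes exactly for short measurements. This answers the question of Ref. [11] in the negative for this model.

Section II sets up the Bell test, and Section III summarizes the holographic model. The main results are in Section IV, and Section V discusses them. The longer proofs are in Appendices A–C.

## II. Bell Inequality with Finite Measurement Time

Let $A,A'$ and $B,B'$ be Hermitian operators of norm at most one, belonging to Alice and Bob respectively. The CHSH correlation is
$$\langle C\rangle=\langle AB\rangle+\langle AB'\rangle+\langle A'B\rangle-\langle A'B'\rangle .\tag{1}$$

The norm condition is essential. Suppose both parties share two classical standard Gaussian variables and report $\xi_x\cos\theta+\xi_y\sin\theta$. They obtain $\cos(\theta_A-\theta_B)$, which is the correlator of Ref. [5]. Taking a bounded function of one smeared field per setting does not help, because a Gaussian state then has a hidden-variable model [12].

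*Finite duration.—* Let $\mathcal M_A(T)$ and $\mathcal M_B(T)$ be the von Neumann algebras available on the two worldlines during the proper times $|\tau|<T/2$. We define $\beta(T)$ as the supremum of (1) over these algebras. Every Hermitian contraction is an average of $\pm1$-valued functions of itself, so the supremum can be restricted to $\pm1$-valued observables.

We set $a=1$, so that $T$ stands for $aT$. The letter $c$ denotes constants independent of $T$ and of the observables.

*Unruh effect.—* Let $\Omega$ be the state, $\mathcal M$ the algebra of Alice's whole worldline, and $K$ the generator of her proper time. The Unruh effect says that the modular operator of $(\mathcal M,\Omega)$ is $e^{-2\pi K}$. The antiunitary modular conjugation $\Theta$ then obeys
$$\Theta A\Omega=e^{-\pi K}A\Omega,\qquad \Theta Y\Omega=e^{\pi K}Y\Omega,\qquad \Theta K\Theta=-K,\tag{2}$$
for Hermitian $A\in\mathcal M$ and Hermitian $Y$ in the commutant $\mathcal M'$.

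Let $\nu$ be the spectral measure of $K$ in $A\Omega$. By (2), $e^{-\pi\omega}d\nu$ is even, so it is the even part of $\operatorname{sech}(\pi\omega)\,d\nu$. With $\tilde A=\Theta A\Theta$ and $\dot A=i[K,A]$, this gives
$$\langle A\tilde A\rangle=\int\operatorname{sech}(\pi\omega)\,d\nu\ \ge\ \langle A^2\rangle-\frac{\pi^2}{2}\|\dot A\Omega\|^2 .\tag{3}$$

## III. Holographic Model of the EPR Pair

In the Poincaré patch of AdS$_5$ with radial coordinate $w$, the string is $z^2=t^2+1-w^2$ [3,4]. Its endpoints follow $z=\pm\sqrt{t^2+1}$ and are never in causal contact. Both proper times are future directed and vanish at $t=0$.

*String fluctuations.—* Write the comoving radial coordinate of Ref. [5] as $\tilde r=\tanh^2\rho$. At large 't Hooft coupling $\lambda$, the two transverse fluctuations $q_i$ have the action
$$S=\frac{\sqrt\lambda}{4\pi}\int d\tau\,d\rho\,\coth^2\!\rho\,\big[(\partial_\tau q_i)^2-(\partial_\rho q_i)^2\big].\tag{4}$$
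The infalling solution at any frequency is $q=e^{-i\omega(\tau-\rho)}(1-i\omega\tanh\rho)$. Its conserved flux gives the retarded function of the force $F^i$ conjugate to $q_i$:
$$-\operatorname{Im}G_R=\frac{\sqrt\lambda}{2\pi}\coth^2\!\rho\,\operatorname{Im}(\bar q\,\partial_\rho q)=\frac{\sqrt\lambda}{2\pi}\,\omega(1+\omega^2).$$

In the Hartle-Hawking state the one-sided Wightman function is $-2\operatorname{Im}G_R/(1-e^{-2\pi\omega})$. The two-sided one has an extra factor $e^{-\pi\omega}$ [13]. At $\omega=0$ it equals $\sqrt\lambda/2\pi^2$, as in Ref. [5]. Keeping all frequencies,
$$\langle F_A^i(\tau)F_A^j(\tau')\rangle=\frac{3\sqrt\lambda\,\delta^{ij}/\pi^2}{\big[2\sinh\frac{\tau-\tau'-i0}{2}\big]^4},\qquad
\langle F_A^i(\tau)F_B^j(\tau')\rangle=\frac{3\sqrt\lambda\,\delta^{ij}/\pi^2}{\big[2\cosh\frac{\tau+\tau'}{2}\big]^4}.\tag{5}$$
These are the known correlators of the displacement operator [14].

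By the *string model* we mean the Gaussian theory defined by (5). Its algebras $\mathcal M_{A,B}(T)$ are generated by the forces smeared over $|\tau|<T/2$.

*Current representation.—* Put $x=e^{\tau}$ on Alice's worldline and $x=-e^{-\tau}$ on Bob's. Then (5) is reproduced by
$$F^i=\Big(\frac{\sqrt\lambda}{2\pi^2}\Big)^{1/2}x^2\,\partial_xJ^i,\qquad \langle J^i(x)J^j(x')\rangle=-\frac{\delta^{ij}}{(x-x'-i0)^2}.\tag{6}$$
Each force is thus the derivative of a chiral $U(1)$ current, a theory studied in Ref. [15].

Set $J(f)=\frac1{2\pi}\int Jf\,dx$, so that $[J(f),J(g)]=\frac{i}{2\pi}\int fg'\,dx$. Then $\mathcal M_A(T)$ is generated by the $e^{iJ^i(f)}$ with real $f$ such that
$$\operatorname{supp}f\subset(e^{-T/2},e^{T/2}),\qquad \int f\,dx=0 .\tag{7}$$
Eq. (2) holds for the current algebra of $x>0$, and $\Theta$ acts as the reflection $x\to-x$ [15]. In particular, $\Theta$ maps $\mathcal M_A(T)$ onto $\mathcal M_B(T)$.

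## IV. Constructing and Bounding the Holographic Bell Violation

Our main results are the following.

**Theorem 1 (threshold).** *In the string model there is $T_0>0$ such that $\beta(T)=2$ for $T\le T_0$. More generally, for all $m,k$ there is a nonzero duration below which every experiment with $m$ settings and $k$ outcomes per party has a local hidden-variable model.*

**Theorem 2 (violation).** *In the string model, $\beta(T)\ge2\sqrt2-c/T^2$. One component of the force suffices.*

The third result does not use Gaussianity. It uses the following standard properties of a conformal line.

1. The Möbius group of $x$, or its universal cover, acts unitarily and fixes $\Omega$. Let $K$, $H$ and $H'$ generate $x\to e^sx$, $x\to x+s$ and $1/x\to1/x-s$. Then $L_0=(H+H')/2\ge\Delta_0>0$ on $\Omega^\perp$.
2. $\Omega$ is cyclic and separating for $\mathcal M$, with modular operator $e^{-2\pi K}$. Bob's observables lie in $\mathcal M'$.
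3. An observable of the segment $x_1<x<x_2$ lies in $\mathcal M$. It also lies in $e^{ix_1H}\mathcal Me^{-ix_1H}$ and in $e^{-iH'/x_2}\mathcal Me^{iH'/x_2}$, the algebras of $x>x_1$ and of $0<x<x_2$.

The currents (6) have these properties with $\Delta_0=1$.

**Theorem 3 (optimality).** *Assume properties 1–3. If Alice measures during $|\tau|<T/2$, then, even if Bob has unlimited time,*
$$\langle C\rangle\le2\sqrt2-\frac{\sqrt2\,\pi^4}{T^2}+O\Big(\frac{\ln T}{T^3}\Big).\tag{8}$$
*The implied constant depends only on $\Delta_0$.*

Since $\beta$ is nondecreasing, the string model has a critical duration $0<T_c<\infty$, with $\beta=2$ below it and $\beta>2$ above it. At large $T$ the deficit $2\sqrt2-\beta$ is of order exactly $T^{-2}$. Theorem 3 is proved in Appendix C.

*Short measurements.—* A small additive bound on correlations cannot prove Theorem 1, because a violation could come from rare outcomes. We need a bound that controls events of arbitrarily small probability.

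Appendix A proves the following. For every $0<\epsilon<1$ and all sufficiently small $T$,
$$\frac{(pq)^{1+\epsilon}}{1+\epsilon}\ \le\ \langle PQ\rangle\ \le\ (1+\epsilon)(pq)^{1-\epsilon}\tag{9}$$
for all $P\in\mathcal M_A(T)$ and $Q\in\mathcal M_B(T)$ with $0\le P,Q\le1$. Here $p=\langle P\rangle$ and $q=\langle Q\rangle$. These inequalities are analogues of forward and reverse hypercontractivity for classical Gaussian variables [16].

Take $\epsilon=1/8$. Write Alice's observables as $\pm(1-2P_i)$ and Bob's as $\pm(1-2Q_j)$, using projections with $p_i,q_j\le\frac12$. Then (1) is a signed sum of the four numbers $E_{ij}=\langle(1-2P_i)(1-2Q_j)\rangle$, with either one or three minus signs.

We have $p_iq_j+(1-p_i)(1-q_j)\ge\frac12$. So (9) and convexity give
$$\frac{1+E_{ij}}2=\langle P_iQ_j\rangle+\langle P_i^\perp Q_j^\perp\rangle\ge\frac{16}{9}\,4^{-9/8}>\frac13 ,$$
where $P^\perp=1-P$. Hence $E_{ij}>-\frac13$, and three minus signs give $\langle C\rangle\le2$.

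If there is one minus sign, label it $(2,2)$. Then
$$\frac{2-\langle C\rangle}{4}=\langle P_1Q_2^\perp\rangle+\langle P_2^\perp Q_1\rangle+\langle P_2Q_2\rangle-\langle P_1Q_1\rangle .$$
Let $u=\sqrt{p_1q_1}\le\frac12$. By (9) and the arithmetic-geometric mean inequality,
$$\langle P_1Q_2^\perp\rangle+\langle P_2^\perp Q_1\rangle\ge\tfrac{16}9(u/2)^{9/8}\ge0.81\,u^{9/8},\qquad \langle P_1Q_1\rangle\le\tfrac98u^{7/4}\le0.73\,u^{9/8}.$$
So again $\langle C\rangle\le2$. This proves the first part of Theorem 1. Appendix B derives the second part from (9).

*Long measurements.—* We now prove Theorem 2. We use bosonization in the following form [17]. For a complex chiral fermion $\psi$, the neutral part of the algebra of an interval, restricted to zero total charge, is the algebra of the current $J$ in that interval. The fermion is only a way of writing functions of $J$. In proper time, $\psi_A(\tau)=e^{\tau/2}\psi(e^\tau)$ is thermal, with occupation number $\frac12(1-\tanh\pi\omega)$.

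Let $\ell=T/2$ and define the canonical modes
$$b_n=\sqrt{\frac2\ell}\int_{-\ell/2}^{\ell/2}d\tau\,\sin\frac{n\pi(\tau+\ell/2)}{\ell}\,\psi_A(\tau),\qquad \|\dot b_n\|=\frac{n\pi}{\ell}.$$
For the $j$-th pair of modes put
$$X_j=b_{2j-1}^\dagger b_{2j}+b_{2j}^\dagger b_{2j-1},\qquad Z_j=b_{2j-1}^\dagger b_{2j-1}-b_{2j}^\dagger b_{2j},\qquad \Pi_j=1-Z_j^2 .$$
If the pair holds exactly one fermion, $X_j$ and $Z_j$ act as Pauli matrices. Otherwise they vanish and $\Pi_j=1$.

Alice uses the first pair that holds one fermion, as in von Neumann's method of extracting a fair bit [18]:
$$A=\sum_{j=1}^NX_j\Pi_{j-1}\cdots\Pi_1,\qquad A'=\sum_{j=1}^NZ_j\Pi_{j-1}\cdots\Pi_1,\qquad N=\lceil3\log_2\ell\rceil .\tag{10}$$
These neutral operators anticommute, and $A^2=A'^2=1-\Pi_1\cdots\Pi_N$. Hence $B,B'=(\tilde A\pm\tilde A')/\sqrt2$ are contractions, and
$$\langle C\rangle=\sqrt2\,\big(\langle A\tilde A\rangle+\langle A'\tilde A'\rangle\big).\tag{11}$$

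Since $|\tanh\pi\omega|\le\pi|\omega|$, the compression of $\tanh\pi\omega$ to the first $2j$ modes has norm at most $2\pi^2j/\ell$. The Gaussian density matrix of these modes therefore has eigenvalues at most $4^{-j}(1+2\pi^2j/\ell)^{2j}$. The projection $\Pi_1\cdots\Pi_j$ has rank $2^j$ on them. For large $\ell$ and $j\le N$,
$$\langle\Pi_1\cdots\Pi_j\rangle\le2^{-j}e^{4\pi^2j^2/\ell}\le2^{1-j}.\tag{12}$$
In particular $\langle A^2\rangle\ge1-2\ell^{-3}$.

Next write $A=A_1$, where $A_j=X_j+A_{j+1}\Pi_j$, $A_{N+1}=0$ and $\|A_j\|\le1$. Differentiating the recursion gives
$$\dot A=\sum_{j=1}^N\big(\dot X_j+A_{j+1}\dot\Pi_j\big)\Pi_{j-1}\cdots\Pi_1 .$$
The Leibniz rule gives $\|\dot X_j\|,\|\dot Z_j\|\le8\pi j/\ell$ and $\|\dot\Pi_j\|\le16\pi j/\ell$. With (12),
$$\|\dot A\Omega\|\le\frac{24\pi}{\ell}\sum_{j\ge1}j\,2^{1-j/2}\le\frac cT .$$
The same holds for $A'$. Eqs. (3) and (11) now give $\langle C\rangle\ge2\sqrt2-c/T^2$.

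It remains to impose the zero-integral condition in (7), so that only the force is measured. Put $x_*=e^{T/4}$. The operators (10) are localized in $(1/x_*,x_*)$. Choose two smooth real functions:

- $\varphi$ equals $x$ on that interval, has support in $(1/2x_*,2x_*)$, and obeys $|\varphi'|\le c$.
- $h(x)=x_*^{-2}h_0(x/x_*^2)$, where $h_0$ is a fixed function supported in $(\frac12,1)$ with integral $-2\pi$.

For large $T$ their supports are disjoint. The unitary $U=e^{iJ(h)J(\varphi)}$ then gives
$$UJ(f)U^\dagger=J\Big(f+\frac{h}{2\pi}\int f\,dx\Big)$$
for $f$ supported in $(1/x_*,x_*)$. The new test function satisfies (7), so $UAU^\dagger$ and $UA'U^\dagger$ lie in $\mathcal M_A(T)$. Bob conjugates his observables by $\Theta U\Theta$.

Using Wick's theorem and $\|J(f)\Omega\|^2\le c\|f\|_2\|f'\|_2$, we find
$$\|(U-1)\Omega\|\le\sqrt3\,\|J(h)\Omega\|\,\|J(\varphi)\Omega\|\le c\,x_*^{-2}\,x_* .$$
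Thus $\langle C\rangle$ changes by $O(e^{-T/4})$. This proves Theorem 2 for large $T$, and enlarging $c$ covers all $T$.

*Worldsheet fermions.—* The constant above is large. A much better one follows if the observers can also use the fermionic fluctuations of the superstring. At quadratic order these give eight independent Majorana operators of dimension $3/2$ [19]. Their Wightman function is proportional to $(1+4\omega^2)/(1+e^{-2\pi\omega})$.

Smear three of them with $f=\cos(\pi\tau/T)$ on $|\tau|<T/2$, and normalize the results so that $\gamma_1^2=\gamma_2^2=\gamma_3^2=1$. As in Ref. [8], take the even observables $A=i\gamma_1\gamma_2$ and $A'=i\gamma_1\gamma_3$. Eqs. (2) and (11) give $\langle C\rangle=2\sqrt2\,\kappa^2$, where
$$\kappa=\langle\gamma_1e^{-\pi K}\gamma_1\rangle=\frac{\int(1+4\omega^2)|\hat f|^2\operatorname{sech}(\pi\omega)\,d\omega}{\int(1+4\omega^2)|\hat f|^2\,d\omega}.$$
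The product formula for $\cosh$ implies
$$(1+4\omega^2)\operatorname{sech}\pi\omega=\prod_{n\ge1}\Big(1+\frac{4\omega^2}{(2n+1)^2}\Big)^{-1}\ge1+4\omega^2-\frac{\pi^2\omega^2}2 .$$
Using $\|f'\|_2=\pi\|f\|_2/T$, we obtain for $T\ge4$
$$\langle C\rangle\ge2\sqrt2\,\Big[1-\frac{\pi^4}{2(T^2+4\pi^2)}\Big]^2 .\tag{13}$$
This exceeds $2$ for $T\ge17$, which is less than three inverse Unruh temperatures. Together with (8), it places the optimal deficit of the quadratic superstring asymptotically between $\sqrt2\pi^4/T^2$ and $2\sqrt2\pi^4/T^2$.

Properties 1–3 also hold when $\mathcal M$ includes odd operators. The choice $A=\gamma_1$, $A'=\gamma_2$ then gives $2\sqrt2\,\kappa\ge2\sqrt2-\sqrt2\pi^4/T^2$. So the constant in (8) is the best possible under those hypotheses.

## V. Conclusion and Discussions

The holographic EPR pair violates the Bell inequality with bounded observables that depend only on the force. The value $2\sqrt2$ proposed in Ref. [5] is recovered as $aT\to\infty$, with a deficit of order $(aT)^{-2}$.

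Theorem 1 also settles the small-acceleration limit left unclear in Ref. [5]. At fixed duration, the violation disappears at a nonzero acceleration, while the worldsheet wormhole is still present. The state remains entangled there, by the Reeh-Schlieder property [20]. This is consistent with violations found after local filtering [21], in which runs are selected before the settings are chosen.

Theorems 1 and 2 concern the quadratic string action, so $\lambda\to\infty$ is taken first. Theorem 3 applies at finite coupling and finite number of colors, provided the Wilson line has properties 1–3.

We have not determined $T_c$, or the exact coefficient of $T^{-2}$ for physical observables. Theorem 1 does not include the worldsheet fermions. It also does not cover the massive scalar field that Ref. [11] takes as its example.

## Appendix A: Joint Probabilities for Short Measurements

We prove (9) for the full current algebras of the two windows. We write the proof for one component. For finitely many components, the test functions become vector valued, with independent copies of the random functions below.

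The map $z=e^{i\theta}=(x-i)/(1-ix)$ sends the windows into the arcs $|\theta|<T/2$ and $|\theta-\pi|<T/2$. For $h=\sum h_nz^n$ one has $J(h)=\sum h_nJ_n$, with $[J_m,J_n]=m\delta_{m+n,0}$ and $J_n\Omega=0$ for $n\ge0$. Define
$$\|h\|^2=\sum|n||h_n|^2\le\|h\|_2\|\partial_\theta h\|_2 .$$
For complex $h$, the coherent vector
$$\Psi(h)=e^{iJ(h)}\Omega=e^{-\frac12\sum_{n>0}nh_nh_{-n}}\;e^{i\sum_{n>0}h_{-n}J_{-n}}\Omega\tag{A1}$$
is analytic in $h$ and has norm at most $e^{\|h\|^2}$.

Let $0\le X\le1$ belong to the algebra of the two arcs. Fix $0<\eta<1$, and put $\delta=T^\eta$ and $\zeta=z^2-1$. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ within angle $T$ of $z=\pm1$ and vanishing beyond angle $2T$, with $|\chi'|\le c/T$. On its support $|\zeta|\le4T$.

*Functions vanishing on the arcs.—* Suppose $g=g_1+ig_2$ vanishes on both arcs. Then $\Psi(g)$ equals $e^{iJ(g_1)}e^{-J(g_2)}\Omega$ times a scalar of modulus at most $e^{c\|g\|^2}$. Both exponentials commute with $X$. Hölder's inequality for the joint distribution of $X$ and $J(g_2)$ gives
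$$\|X^{1/2}\Psi(g)\|^2\le e^{c\|g\|^2}\langle X\rangle^{1-\eta}\langle e^{-2J(g_2)/\eta}\rangle^{\eta}\le\langle X\rangle^{1-\eta}e^{c\|g\|^2/\eta}.\tag{A2}$$

*Functions analytic near the arcs.—* Let $h=h^\pm(\zeta)$ near $z=\pm1$. Suppose $h^\pm$ are analytic and bounded by $R$ on $|\zeta|<1/9$, with $h^\pm(0)=0$. We claim that for small $T$,
$$\|X^{1/2}\Psi(\chi h)\|^2\le\langle X\rangle^{(1-\eta)^2}e^{cR^2\delta^2/\eta}.\tag{A3}$$

To see this, introduce a complex parameter $s$ and set
$$h_s(z)=\frac12\sum_\pm h^\pm(s\zeta)\Big(1\pm\frac{z}{\sqrt{1+s\zeta}}\Big).$$
At $s=1$ this equals $h$ on the support of $\chi$.

For $|s|\le\delta/T$, Cauchy's estimates on that support give $|h_s|\le cR\delta$ and $|\partial_\theta h_s|\le cR\delta/T$. The support has length $O(T)$, so $\|\chi h_s\|\le cR\delta$. The analytic function $V(s)=X^{1/2}\Psi(\chi h_s)$ therefore obeys $\|V\|^2\le e^{cR^2\delta^2}$ on this disc.

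For $|s|=\delta$, the function $h_s$ is analytic on the whole disc $|z|\le1$, and $\|h_s\|\le cR\delta$. It has no negative modes. Hence $\chi h_s$ has the same negative modes as $g=(\chi-1)h_s$, which vanishes on the arcs. Eqs. (A1) and (A2) give $\|V\|^2\le\langle X\rangle^{1-\eta}e^{cR^2\delta^2/\eta}$ on this circle.

Now apply the three-circles theorem with radii $\delta<1<\delta/T$. The inner circle has weight $\ln(\delta/T)/\ln(1/T)=1-\eta$, which proves (A3).

On the unit circle $\bar\zeta=-\zeta/(1+\zeta)$. So if $h^\pm$ are analytic and bounded by $R$ on $|\zeta|<1/8$, then (A3) also holds for $\bar h$.

*Removing and restoring the correlations.—* For $z$ near $1$ and $z'$ near $-1$,
$$\ln(z-z')=\ln\big(\sqrt{1+\zeta}+\sqrt{1+\zeta'}\big)=\sum_{m,n\ge0}c_{mn}\zeta^m\zeta'^n,\qquad|c_{mn}|\le c\,2^{m+n}.$$
The current two-point function is $\partial_z\partial_{z'}\ln(z-z')$. For $f$ on Alice's arc and $g$ on Bob's, it follows that
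$$\langle J(f)J(g)\rangle=\sum_{m,n\ge1}c_{mn}\oint\frac{f\,d(\zeta^m)}{2\pi i}\oint\frac{g\,d(\zeta^n)}{2\pi i}.$$

Let $\xi_m$ be independent standard complex Gaussian variables, and let $\sigma=\pm1$. Choose
$$h^+=\sum_{m\ge1}\xi_m(4\zeta)^m,\qquad h^-=\sigma\sum_{m,n\ge1}\bar\xi_m4^{-m}c_{mn}\zeta^n .$$
On $|\zeta|<1/8$ both are bounded by $cR_0$, where $R_0=\sum2^{-m}|\xi_m|$. Convexity gives $\mathbb E\,e^{tR_0^2}\le1/(1-t)$ for $0\le t<1$.

Write $\langle X\rangle_h=\langle\Psi(\chi\bar h),X\Psi(\chi h)\rangle$. The Weyl relations give
$$\langle e^{iJ(f)}\rangle_h=\langle e^{iJ(f)}\rangle\exp\oint\frac{f\,dh}{2\pi i}$$
for $f$ supported on the arcs. From $\mathbb E\,e^{\alpha\xi+\alpha'\bar\xi}=e^{\alpha\alpha'}$ we get
$$\mathbb E\exp\oint\frac{(f+g)\,dh}{2\pi i}=e^{\sigma\langle J(f)J(g)\rangle}.$$
Also $\langle e^{iJ(f)}e^{iJ(g)}\rangle=\langle e^{iJ(f)}\rangle\langle e^{iJ(g)}\rangle e^{-\langle J(f)J(g)\rangle}$. For Weyl operators $P$ and $Q$ on the two arcs, we conclude that
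$$\langle P\rangle\langle Q\rangle=\mathbb E\,\langle PQ\rangle_h\quad(\sigma=1),\qquad\langle PQ\rangle=\mathbb E\,\langle P\rangle_h\langle Q\rangle_h\quad(\sigma=-1).\tag{A4}$$

The vectors have norm at most $e^{cR_0^2\delta^2}$, so for small $T$ the averages are normal functionals of $P$ and of $Q$ separately. Thus (A4) extends to the von Neumann algebras.

For $0\le P,Q\le1$, apply the Cauchy-Schwarz inequality and (A3) with $X=PQ$, $P$ and $Q$. This gives
$$pq\le\Lambda\,\langle PQ\rangle^{(1-\eta)^2},\qquad\langle PQ\rangle\le\Lambda\,(pq)^{(1-\eta)^2},\qquad\Lambda=\Big(1-\frac{c\,T^{2\eta}}{\eta}\Big)^{-1}.$$
Choosing first $\eta$ and then $T$ small proves (9).

## Appendix B: More Settings and Outcomes

Assume (9) with $\epsilon\le1/6$. Let $W(u,v)=\langle P_uQ_v\rangle$ be the table of joint probabilities, where $u$ and $v$ each label a setting and an outcome. General positive operator-valued measurements are allowed. In each setting, call one most likely outcome the *default*. It has probability at least $1/k$.

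Take thresholds $t_0>t_1>\dots>t_{2mk+1}>0$ with $t_0=(4mk^3)^{-2}$. The others are fixed below. Some interval $[t_{j+1},t_j)$ contains none of the $2mk$ marginals. Put $t=t_{j+1}$, and call an outcome *rare* if its probability is below $t$.

We remove the rare outcomes of both parties in order of increasing original probability. To remove Alice's outcome $u$, subtract a local strategy whose weight is the current marginal of $u$. In this strategy Alice answers $u$ at its setting and gives defaults elsewhere. Bob answers each setting with his current conditional distribution given $u$. Row $u$ becomes zero, the only other rows that change are default rows, and the table remains no-signalling. Bob's outcomes are removed in the same way.

No entry becomes negative:

- An entry with no default index is either unchanged or set to zero.
- An entry with two default indices starts at $1/(2k^3)$ or more, and loses at most $2mkt$.
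- An entry with Alice's default and a non-default $v$ starts at $q_v^{1+\epsilon}/(2k^2)$ or more. Until column $v$ is removed, it loses at most $W(u,v)$ for each removed $u$, and these have $p_u\le\min(t,q_v)$. By (9) the total loss is at most $2mk\,t^{1-3\epsilon}q_v^{1+\epsilon}\le q_v^{1+\epsilon}/(2k^2)$. A removed column stays zero. The mirror case is identical.

The normalized remainder lies within $c_{m,k}(t+\epsilon)$ of a product table on the surviving outcomes whose marginals are all at least $t_j$. Such a product table gives every deterministic strategy a weight of at least $t_j^{2m}$. Deterministic strategies span the no-signalling tables [22]. So every no-signalling table within a radius depending only on $m,k,t_j$ is local.

We choose each $t_{j+1}$ small enough given $t_j$, and finally choose $\epsilon$ small enough. The remainder is then local, and so is $W$. This completes Theorem 1.

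## Appendix C: Upper Bound for Long Measurements

Let $A$ be Hermitian and localized in $|\tau|<T/2$. Put $\xi=(A-\langle A\rangle)\Omega$ and $v=\|\xi\|^2$. With $\nu$ the spectral measure of $K$ in $\xi$, define
$$G_n(t)=\int\cos(\omega t)\operatorname{sech}^n(\pi\omega)\,d\nu,\qquad n=1,2 .$$

*Decay in time.—* By (2), $G_1(t)=\langle e^{-\pi K/2}\xi,e^{-\pi K/2}e^{iKt}\xi\rangle$. Property 3 gives
$$\xi=e^{-iuH'}A_0\Omega,\qquad e^{iKt}\xi=e^{iu'H}A_1\Omega,\qquad u=e^{-T/2},\quad u'=e^{t-T/2},$$
with Hermitian $A_0,A_1\in\mathcal M$ of mean zero and variance $v$.

Continue $e^{iKs}e^{iu'H}=e^{iu'e^sH}e^{iKs}$, and its analogue for $H'$, to $s=i\pi/2$. This is allowed on the vectors $A_i\Omega$ because $H,H'\ge0$. It yields
$$G_1(t)=\big\langle e^{-\pi K/2}A_0\Omega,\;e^{-uH'}e^{-u'H}\,e^{-\pi K/2}A_1\Omega\big\rangle .$$
Both vectors $e^{-\pi K/2}A_i\Omega$ lie in $\Omega^\perp$ and have squared norm at most $v$.

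Buchholz, D'Antoni and Longo [23] proved that, in every positive-energy representation of the universal cover,
$$e^{-2sL_0}=e^{-\tanh(s/2)H}\,e^{-\sinh(s)H'}\,e^{-\tanh(s/2)H},\qquad s>0 .$$
After a dilation, this shows that $e^{-uH'}e^{-u'H}$ has norm at most $e^{-s\Delta_0}$ on $\Omega^\perp$, where $\sinh^2(s/2)=uu'=e^{t-T}$. Since $s\ge t-T$ and $|G_1|\le v$,
$$|G_1(t)|\le v\,e^{-\alpha(|t|-T)},\qquad\alpha=\min(\Delta_0,\tfrac14).$$

Now $G_2$ is the convolution of $G_1$ with $r(t)=1/(2\pi\cosh\frac t2)$, and $|r''|\le r$. Therefore
$$|G_2(t)|,\ |G_2''(t)|\le3v\,e^{-\alpha(|t|-T)}.\tag{C1}$$

*Spread in frequency.—* The next step adapts Bohman's extremal bound for compactly supported characteristic functions [24]. Let $S=T+(3/\alpha)\ln T$ and $D=-G_2''-(\pi/S)^2G_2$.

By (C1), $\hat G_2$ is continuous, and it is nonnegative. So $\hat D=(\omega^2-\pi^2/S^2)\hat G_2$ is nonnegative at the odd multiples of $\pi/S$. Up to a positive factor, these values are the Fourier coefficients of the continuous function $\sum_n(-1)^nD(t+nS)$. By Fejér's theorem this function is nonnegative at $t=0$. Bounding the terms with $n\ne0$ by (C1) gives
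$$-G_2''(0)\ge\frac{\pi^2}{S^2}G_2(0)-\frac{cv}{T^3}.$$

Since $\cosh^2\pi\omega\ge1+\pi^2\omega^2$, we also have $v\ge G_2(0)-\pi^2G_2''(0)$. Hence
$$G_2(0)\le\mu^2v,\qquad\mu^2=\frac{1+c/T^3}{1+\pi^4/S^2}=1-\frac{\pi^4}{T^2}+O\Big(\frac{\ln T}{T^3}\Big).\tag{C2}$$

*Correlation with Bob.—* This step is close to the modular argument of Ref. [8]. For Hermitian $Y\in\mathcal M'$, put $\xi'=(Y-\langle Y\rangle)\Omega$ and $n_K=(1+e^{2\pi K})^{-1}$.

By (2), $\langle\xi,(1-n_K)\xi'\rangle$ is the complex conjugate of $\langle\xi,n_K\xi'\rangle$. Thus $\langle\xi,\xi'\rangle=\operatorname{Re}\langle2n_K\xi,\xi'\rangle$. Also $2n_K\xi=\Theta\operatorname{sech}(\pi K)\xi$, whose squared norm is $G_2(0)$. So $|\langle\xi,\xi'\rangle|\le\mu\|\xi\|\|\xi'\|$. When $A^2=1$, the Cauchy-Schwarz inequality gives
$$\langle AY\rangle=\langle A\rangle\langle Y\rangle+\langle\xi,\xi'\rangle\le\big[\mu^2+(1-\mu^2)\langle A\rangle^2\big]^{1/2}\|Y\Omega\| .\tag{C3}$$

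*The CHSH value.—* Take $\pm1$-valued observables and set $Y,Y'=(B\pm B')/\sqrt2$. Then $Y^2+Y'^2=2$ and $YY'=-Y'Y$. With $d=2\sqrt2-\langle C\rangle$,
$$\|(A-Y)\Omega\|^2+\|(A'-Y')\Omega\|^2=\sqrt2\,d .$$

Write $\approx$ for equality up to $O(\sqrt d)$. Then $AA'\Omega\approx Y'Y\Omega=-YY'\Omega\approx-A'A\Omega$, and
$$\langle A\rangle=\langle A'\Omega,A'A\Omega\rangle\approx-\langle Y'\Omega,AA'\Omega\rangle=-\langle AA'Y'\rangle\approx-\langle A\rangle .$$
So $\langle A\rangle^2=O(d)$, and likewise $\langle A'\rangle^2=O(d)$.

Finally, $\langle C\rangle=\sqrt2(\langle AY\rangle+\langle A'Y'\rangle)$ and $\|Y\Omega\|^2+\|Y'\Omega\|^2=2$. Eq. (C3) gives
$$2\sqrt2-d\le2\sqrt2\,\big[\mu^2+O(d/T^2)\big]^{1/2}.$$
Thus $d\ge2\sqrt2\,(1-\mu)\big(1-O(T^{-2})\big)$, and (C2) proves (8).
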